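\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\BDChol}{\mathbf{D}^{\mathrm{b}}_{\mathrm{hol}}}
\newcommand{\BEC}{\mathbf{E}^{\mathrm{b}}}
\newcommand{\ZEC}{\mathbf{E}^{0}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SolE}{\mathrm{Sol}^{\mathrm{E}}}
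\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathcal{H}om}
\newcommand{\rihom}{\mathbf{R}\mathcal{I}hom}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\title{$\CC$-Constructible Enhanced Ind-Sheaves\\ via Moderate Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y. Ito showed that the enhanced solution functor of A. D'Agnolo and M. Kashiwara identifies holonomic $\D$-modules with $\CC$-constructible enhanced ind-sheaves. His proof takes the required meromorphic connections from T. Mochizuki's work on the curve test. We give a shorter proof in which they are constructed directly. It rests on an elementary fact: a holomorphic vector bundle glued from sectors by matrices with bounded derivatives has a frame of moderate growth. This fact is proved one variable at a time with the Cauchy transform. No Stokes filtration and no Malgrange--Sibuya theorem is needed.
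\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold. The Riemann--Hilbert correspondence of M. Kashiwara \cite{Kas84} describes regular holonomic $\D_X$-modules by $\CC$-constructible sheaves. To treat irregular singularities, A. D'Agnolo and M. Kashiwara \cite{DK16} introduced enhanced ind-sheaves and obtained a fully faithful functor
\[\SolE_X : \BDChol(\D_X)^{\mathrm{op}}\hookrightarrow\BEC_{\RR-c}(\I\CC_X).\]
T. Mochizuki \cite{Moc16} showed that membership in its essential image can be tested on curves. Y. Ito \cite{Ito20} then described the image by a constructibility condition. Roughly, an enhanced ind-sheaf is $\CC$-constructible if on each stratum of a complex stratification it becomes, after blow-ups and ramifications, a sum of exponentials on sectors (Definition \ref{def:Cc}). Let $\BEC_{\CC-c}(\I\CC_X)$ be the category of complexes with $\CC$-constructible cohomology. The purpose of this paper is to give a simpler proof of Ito's main theorem.

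\begin{theorem}[{\cite[Theorem 1.1]{Ito20}}]\label{thm:main}
If $\M\in\BDChol(\D_X)$, then $\SolE_X(\M)$ belongs to $\BEC_{\CC-c}(\I\CC_X)$. Conversely, every object of $\BEC_{\CC-c}(\I\CC_X)$ is isomorphic to $\SolE_X(\M)$ for some $\M\in\BDChol(\D_X)$. Thus we have an equivalence
\[\SolE_X : \BDChol(\D_X)^{\mathrm{op}}\simto\BEC_{\CC-c}(\I\CC_X).\]
\end{theorem}

The difficulty lies in the converse. Given an enhanced ind-sheaf which is a sum of exponentials on sectors along a normal crossing divisor, one has to produce a meromorphic connection. In \cite{Ito20} this step is a citation of \cite[Theorem 9.3, Lemma 9.8]{Moc16}. The known construction of such connections is the correspondence between good meromorphic flat bundles and Stokes-filtered local systems, due to Mochizuki \cite{Moc11} and C. Sabbah \cite{Sab13}. It requires the Stokes filtrations and their graded objects, an induction on the levels of the exponential factors, and a theorem of Malgrange--Sibuya type in several variables such as \cite[Theorem 12.2]{Sab13}.

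We replace all of this by the following statement, in which no connection appears. The precise form is Theorem \ref{thm:frame}.

\begin{theorem}\label{thm:introframe}
Let $E$ be a holomorphic vector bundle on the complement of $\{z_1\cdots z_k=0\}$ in a polydisc. Suppose that $E$ has frames on finitely many sectors covering this complement, and that the transition matrices and all their derivatives are bounded. Then near the origin $E$ has a single holomorphic frame which, on each sector, differs from the given one by a matrix of moderate growth with inverse of moderate growth.
\end{theorem}

The hypothesis is inherited by a suitable extension of $E$ across $\{z_k=0\}$. The proof is therefore an induction on $k$, and each step is a Neumann series in one complex variable. The theorem applies to our problem because the entries of the transition matrices are bounded functions of the form $c\,e^{\varphi_a-\varphi_b}$, and such functions have bounded derivatives on smaller sectors. In the new frame the connection matrix has moderate growth, so it is meromorphic.

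The formal part of the proof also becomes shorter. One lemma (Lemma \ref{lem:descent}) handles gluing, ramifications and modifications. We do not need the ind-stalks of \cite{Ito20}, its computations with the reconstruction functor, or the sectorial reconstruction theorem \cite[Theorem 3.12]{IT20}. Nor do we need to know in advance that $\CC$-constructible objects form an abelian category.

\begin{remark}
\begin{itemize}
\item[(1)] Like \cite{Ito20}, we take as known the results of \cite{DK16}, resolution of singularities, and the structure theorem of K. S. Kedlaya and Mochizuki. We invoke the last one only for the first assertion of Theorem \ref{thm:main}. Our proof of that assertion, and the final reduction to strata, follow the outline of \cite{Ito20}. From that paper we take the definitions but quote no result.
\item[(2)] The proof of Theorem \ref{thm:introframe} uses two classical ideas. Choosing exponents in a strip of width less than one is the idea of P. Deligne's canonical extension \cite{Del70}. Gluing smoothly and then correcting by a $\dbar$-equation is the idea of B. Malgrange's proof of the Malgrange--Sibuya theorem (see \cite{Mal83, Sab13}). That theorem and its versions in several variables \cite{Maj84, Moc11, Sab13} are the closest earlier results that we know. They concern cocycles asymptotic to the identity, whereas Theorem \ref{thm:introframe} puts no condition on the asymptotic expansions.
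\item[(3)] The reading of Stokes matrices as gluing data for an enhanced ind-sheaf is due to D'Agnolo and Kashiwara \cite[\S 9.8]{DK16}. T. Kuwagaki \cite{Kuw21} obtained an equivalence with a different target category.
\end{itemize}
\end{remark}

\section{Preliminary Notions and Results}

This section fixes notation and states the results that we quote. Manifolds are countable at infinity, and $d_X$ denotes the complex dimension of $X$.

\subsection{Sectors}

Put $\Delta_\rho=\{\zeta\in\CC : |\zeta|<\rho\}$, $\Delta_\rho^*=\Delta_\rho\setminus\{0\}$ and $\TT^k=(\RR/2\pi\ZZ)^k$. All radii are less than $1$. For $0\le k\le n$ let $D_k=\{z_1\cdots z_k=0\}\subset\CC^n$, with $D_0=\emptyset$. A \emph{box} is a product $I\subset\TT^k$ of open arcs of length less than $\pi$. The \emph{$k$-sector} with box $I$ and radius $\rho$ is
\[S=\{z\in\Delta_\rho^n\setminus D_k : (\arg z_1,\dots,\arg z_k)\in I\}.\]
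It is convex, and a nonempty intersection of two $k$-sectors is a $k$-sector. We write $S'\prec S$ if $S'$ has smaller radius and its box is relatively compact in that of $S$. A function on $S$ is \emph{moderate} if it is bounded by $C|z_1\cdots z_k|^{-N}$ for some $C$ and $N$.

A \emph{sectorial covering} is a finite family $\{S_j\}$ of $k$-sectors of a common radius $\rho$ whose boxes cover $\TT^k$. Its union is $\Delta_\rho^n\setminus D_k$. We put $S_{ij}=S_i\cap S_j$. To \emph{shrink} the covering is to replace it by a sectorial covering $\{S_j'\}$ with $S_j'\prec S_j$. A finite covering by open sectors of arbitrary openings and radii is refined near the origin by one of this kind, so these normalizations lose no generality.

At a point $x$ of a normal crossing divisor $D$ we always use coordinates centred at $x$ in which $D=D_l$, and ``sector'' then means $l$-sector.

\subsection{Enhanced Ind-Sheaves}

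We refer to \cite[\S 4]{DK16} and \cite[\S 2]{DK19} for the category $\BEC(\I\CC_X)$ and its operations. The heart of its standard t-structure is $\ZEC(\I\CC_X)$, the cohomology functors are $\SH^i$, and $\pi : X\times\RR_\infty\to X$ is the projection. For a locally closed set $Z\subset X$ we abbreviate
\[K_Z:=\pi^{-1}\CC_Z\otimes K.\]
For $V$ open, $K_V$ is an object on $X$ and remembers growth at the boundary of $V$. It should not be confused with the restriction $K|_V$. We use the following basic facts from the same references.

\begin{itemize}
\item[(E1)] The functor $\bfE f^{-1}$, and the functor $\pi^{-1}\F\otimes(\cdot)$ for a sheaf $\F$, are t-exact.
\item[(E2)] The projection formulas hold. In particular, for $f$ proper,
\[\bfE f_{!!}(\pi^{-1}\F\otimes\bfE f^{-1}K)\simeq\pi^{-1}\bfR f_!\F\otimes K.\]
\item[(E3)] For $K,L\in\ZEC(\I\CC_X)$ the presheaf $U\mapsto\Hom(K|_U,L|_U)$ is a sheaf. Indeed, it is given by $H^0\bfR\Gamma(U;\rhom^{\rmE}(K,L))$, and $\rhom^{\rmE}(K,L)$ lies in nonnegative degrees.
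\end{itemize}

By (E3), an object of the heart which is locally zero is zero. Hence lying in the heart is a local property. By (E1), for $K\in\ZEC(\I\CC_X)$ and finitely many open sets $V_j$ with union $V$, we have an exact sequence
\begin{equation}\label{eq:MV}
\bigoplus_{i,j}K_{V_i\cap V_j}\longrightarrow\bigoplus_jK_{V_j}\longrightarrow K_V\longrightarrow0.
\end{equation}

For a continuous real function $f$ on an open set $V\subset X$, the exponential object is
\[\EE^f_{V|X}=\text{``}\varinjlim_{a\to+\infty}\text{''}\ \CC_{\{x\in V,\ t+f(x)\ge a\}}\ \in\ZEC(\I\CC_X).\]
The next lemma is well known; compare \cite[\S 4]{DK18}.

\begin{lemma}\label{lem:hom}
Let $V\subset X$ be open, connected and relatively compact, and let $u : \EE^f_{V|X}\to\EE^g_{V|X}$ be a nonzero morphism. Then $g-f$ is bounded above on $V$, and $u|_V\ne0$.
\end{lemma}

\begin{proof}
The target is stable and $\overline V$ is compact, so by \cite[\S 4.7]{DK16}
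\[\Hom(\EE^f_{V|X},\EE^g_{V|X})\simeq\varinjlim_{a\to+\infty}\Hom_{\CC_{V\times\RR}}(\CC_{\{t+f\ge0\}},\CC_{\{t+g\ge a\}}).\]
The set $\{t+g\ge a\}$ is connected. Hence the term of index $a$ vanishes unless this set lies in $\{t+f\ge0\}$, that is, unless $g-f\le a$. In that case the term is spanned by the restriction morphism. The same formula over a point of $V$ shows that the pull-back of this generator to the point is nonzero.
\end{proof}

\subsection{$\D$-Modules}

Let $Y\subset X$ be a hypersurface, possibly empty. A \emph{meromorphic connection} along $Y$ is a holonomic $\D_X$-module $\M\simeq\M(*Y)$ which is $\SO$-coherent on $X\setminus Y$. Equivalently, it is a coherent $\SO_X(*Y)$-module with an integrable connection. For this equivalence, and for the stability of holonomicity under inverse images and localization, see \cite{Kas78, Bjo93}. For $\varphi\in\SO_X(*Y)$ we put $\E^\varphi=(\SO_X(*Y),d+d\varphi)$.

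\begin{theorem}[{\cite[\S\S 9.3--9.5]{DK16}}]\label{thm:DK}
The triangulated functor $\SolE_X$ is fully faithful on $\BDChol(\D_X)^{\mathrm{op}}$ and takes $\RR$-constructible values. For $f : Z\to X$, $\M\in\BDChol(\D_X)$ and $\N\in\BDChol(\D_Z)$ the following hold.
\begin{itemize}
\item[\rm(1)] $\SolE_Z(\bfD f^*\M)\simeq\bfE f^{-1}\SolE_X(\M)$.
\item[\rm(2)] If $f$ is proper, then $\bfD f_*\N$ is holonomic and
\[\bfE f_{!!}\SolE_Z(\N)\simeq\SolE_X(\bfD f_*\N)[d_X-d_Z].\]
\item[\rm(3)] $\SolE_X(\M(*Y))\simeq\SolE_X(\M)_{X\setminus Y}$.
\item[\rm(4)] $\SolE_X(\E^\varphi)\simeq\EE^{\Re\varphi}_{X\setminus Y|X}$. In particular $\SolE_X(\SO_X)\simeq\CC_X^{\rmE}$.
\end{itemize}
\end{theorem}

The good filtrations required for (2) exist by the work of Malgrange \cite{Mal94, Mal96}. We call an object of $\BEC(\I\CC_X)$ \emph{realizable} if it is isomorphic to $\SolE_X(\M)$ for some $\M\in\BDChol(\D_X)$. By full faithfulness, realizable objects are closed under shifts and extensions.

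\subsection{$\D^{\A}$-Modules}

Let $D\subset X$ be a normal crossing divisor and $\varpi : \tl X\to X$ the real blow-up along its components. Let $\A$ be the sheaf on $\tl X$ of holomorphic functions of moderate growth along $\varpi^{-1}(D)$. For a meromorphic connection $\M$ along $D$, the sheaf $\M^\A=\A\otimes_{\varpi^{-1}\SO_X}\varpi^{-1}\M$ is a module over $\D^\A=\A\otimes_{\varpi^{-1}\SO_X}\varpi^{-1}\D_X$. There is an enhanced solution functor for $\D^\A$-modules, compatible with restriction to open sets, and an isomorphism
\begin{equation}\label{eq:blowup}
\SolE_{\tl X}(\M^\A)\simeq\bfE\varpi^!\,\rihom\big(\pi^{-1}\CC_{X\setminus D},\SolE_X(\M)\big)
\end{equation}
which is the identity over $X\setminus D$; see \cite[\S 9.2]{DK16}.

We identify a sector $S$ with $\varpi^{-1}(S)$. Allowing $|z_1|,\dots,|z_l|$ to vanish in polar coordinates gives an open set $\tl S\subset\tl X$. The following lemma is a form of \cite[Theorem 3.8]{IT20}. We recall the argument because we need to know the restriction of the isomorphism.

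\begin{lemma}\label{lem:sector}
Let $\M,\N$ be meromorphic connections along $D$, let $S'\prec S$ be sectors, and let $e : \N^\A|_{\tl S}\simto\M^\A|_{\tl S}$ be $\D^\A$-linear. Then there is an isomorphism $\SolE_X(\M)_{S'}\simto\SolE_X(\N)_{S'}$ whose restriction to $S'$ is $\SolE_{S'}(e|_{S'})$.
\end{lemma}

\begin{proof}
Put $L=\rihom(\pi^{-1}\CC_{X\setminus D},\SolE_X(\M))$, so that $L_{S'}\simeq\SolE_X(\M)_{S'}$. Since $\varpi$ is proper and is an isomorphism over $X\setminus D$, we have $\bfE\varpi_{!!}\bfE\varpi^!L\simeq L$. The closure of $S'$ in $\tl S$ is compact. Hence \eqref{eq:blowup} and the projection formulas give
\[\SolE_X(\M)_{S'}\simeq\bfE\varpi_{!!}\big(\SolE_{\tl X}(\M^\A)_{S'}\big)\simeq\bfE(\varpi|_{\tl S})_{!!}\big(\SolE_{\tl S}(\M^\A|_{\tl S})_{S'}\big).\]
The last term is a functor of $\M^\A|_{\tl S}$, and both isomorphisms restrict to the identity on $S'$.
\end{proof}

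A germ $\varphi\in\SO_X(*D)_x$ is called \emph{monomial} if it is holomorphic, or if $\varphi=z^{-m}h$ with $m\in\ZZ_{\ge0}^l\setminus\{0\}$ and $h$ a holomorphic unit. A finite family $\varphi_1,\dots,\varphi_r$, with repetitions allowed, is \emph{good} if all $\varphi_a$ and all $\varphi_a-\varphi_b$ are monomial and the exponents $m$ of the differences are totally ordered componentwise \cite[Definition 2.1.2]{Moc11}.

A \emph{ramification} along $D$ is a finite map onto a coordinate neighbourhood, of the form $z\mapsto(z_1^{m_1},\dots,z_l^{m_l},z_{l+1},\dots,z_n)$. A \emph{modification} of an open set $U$ along a hypersurface $Y$ is a projective map of manifolds $f : U'\to U$ which is an isomorphism over $U\setminus Y$ and for which $f^{-1}(Y)$ is a normal crossing divisor.

A meromorphic connection $\M$ along $D$ has a \emph{normal form} if for each $x\in D$ there is a good family $(\varphi_a)$ at $x$ such that $\M^\A\simeq(\bigoplus_a\E^{\varphi_a})^\A$ near each point of $\varpi^{-1}(x)$.

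\begin{theorem}[\cite{Ked10, Ked11, Moc09, Moc11}]\label{thm:KM}
Let $\M$ be a meromorphic connection along $Y$. Each point of $Y$ has a neighbourhood $U$ with a modification $f : U'\to U$ along $Y$ such that each point of $f^{-1}(Y)$ has a neighbourhood with a ramification $p$ for which $\bfD p^*\bfD f^*\M$ has a normal form.
\end{theorem}

Here $(\varphi_a)$ is the family of exponential factors of the good formal decomposition at $x$, so it is the same for all points of $\varpi^{-1}(x)$. For the passage from the formal decomposition to $\M^\A$, see also \cite[Chapter 12]{Sab13} and \cite[\S 7.3]{DK16}.

\section{Main Result}

We first prove the analytic statement. We then apply it to normal forms and deduce the general case.

\subsection{Moderate Frames}

This subsection uses only elementary complex analysis. For a sector $S$, let $\B(S)$ be the ring of holomorphic functions on $S$ whose partial derivatives of every order $\ge0$ are bounded. As $S$ is convex, these derivatives are Lipschitz and extend continuously to $\overline S$. We write frames as row vectors of sections and use the operator norm on matrices.

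\begin{definition}
Let $E$ be a holomorphic vector bundle on $\Delta_\rho^n\setminus D_k$. A \emph{bounded atlas} of $E$ consists of a sectorial covering $\{S_j\}$ and holomorphic frames $e_j$ of $E|_{S_j}$ such that the matrices $g_{ij}$ defined by $e_j=e_ig_{ij}$ have entries in $\B(S_{ij})$.
\end{definition}

\begin{theorem}\label{thm:frame}
Let $\{(S_j,e_j)\}$ be a bounded atlas of $E$. After reducing $\rho$, there is a holomorphic frame $s$ of $E$ on $\Delta_\rho^n\setminus D_k$ such that $s=e_jv_j$ on $S_j$, with $v_j$ and $v_j^{-1}$ moderate.
\end{theorem}

\begin{proof}
We use induction on $k$. A $0$-sector is a polydisc, so for $k=0$ we take $s$ to be one of the $e_j$.

Let $k\ge1$. Write $\zeta=z_k$ and $\dbar=\partial/\partial\overline\zeta$, and let $y$ denote the other $n-1$ coordinates. In this proof, $F=O(|\zeta|^\mu)$ means that
\[|\partial_y^\alpha F|\le C_\alpha|\zeta|^\mu\quad\text{for every multi-index }\alpha,\]
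uniformly on the domain of $F$. Such estimates can be multiplied. Moreover, if $F=O(1)$ and $F^{-1}$ is bounded, then $F^{-1}=O(1)$.

The limits $g_{ij}(0)$ at the origin form a constant cocycle for the covering of $\TT^k$ by the boxes, and so define a local system on $\TT^k$. The circles $\{\theta\}\times\TT^1$, for $\theta\in\TT^{k-1}$, are freely homotopic. Their monodromies therefore have a common spectrum $\sigma\subset\CC^\times$. Choose a ray from $0$ missing $\sigma$, and a branch $\lambda(\tau)$ of $(2\pi\ii)^{-1}\log\tau$ on its complement. Let $\Gamma$ be the boundary of a union of disjoint closed discs which are centred at the points of $\sigma$ and miss the ray. There are $c\in\RR$ and $0<\varepsilon<1$ with
\begin{equation}\label{eq:strip}
c+\varepsilon\le\Re\lambda(\tau)\le c+1\qquad(\tau\in\Gamma).
\end{equation}
These choices do not depend on $\theta$. In Steps 1 and 2 we fix $\theta\in\TT^{k-1}$.

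\medskip\noindent
\emph{Step 1: making the transition matrices close to the identity.}
Take a large integer $m$. For $0\le\nu\le m$ put
\[J_\nu=\Big(\frac{2\pi(\nu-1)}m,\frac{2\pi(\nu+1)}m\Big)\subset\RR,\qquad\Sigma_\nu=\{\zeta\in\Delta_\rho^* : \arg\zeta\in J_\nu\}.\]
Then $\Sigma_m=\Sigma_0$, and only cyclically consecutive $\Sigma_\nu$ meet. By compactness of $\{\theta\}\times\TT^1$, there is a $(k-1)$-sector $P$ in the $y$-space, whose box contains $\theta$, such that each $P\times\Sigma_\nu$ lies in some $S_{j_\nu}$. We take $j_m=j_0$.

Put $g_\nu=g_{j_\nu j_{\nu+1}}$ and $g_\nu^0(y)=\lim_{\zeta\to0}g_\nu(y,\zeta)$. The matrices $(g_\nu^0)^{\pm1}$ have entries in $\B(P)$. Since each $\partial_\zeta\partial_y^\alpha g_\nu$ is bounded, we have $g_\nu-g_\nu^0=O(|\zeta|)$. Put
\[G_0=1,\qquad G_{\nu+1}=G_\nu g_\nu^0,\qquad T=G_m.\]
The limit $T(0)$ is the monodromy along $\{\theta\}\times\TT^1$. After reducing the radius of $P$, the spectrum of $T(y)$ therefore lies inside $\Gamma$ for all $y\in\overline P$. Define mutually inverse matrices by the holomorphic functional calculus:
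\[\zeta^{\pm\Lambda}=\frac1{2\pi\ii}\oint_\Gamma\zeta^{\pm\lambda(\tau)}\,(\tau-T(y))^{-1}\,d\tau.\]
Increasing $\arg\zeta$ by $2\pi$ multiplies $\zeta^\Lambda$ by $T$. For bounded $\arg\zeta$, \eqref{eq:strip} gives
\begin{equation}\label{eq:power}
\zeta^\Lambda=O(|\zeta|^{c+\varepsilon}),\qquad\zeta^{-\Lambda}=O(|\zeta|^{-c-1}).
\end{equation}
On $P\times\Sigma_\nu$ consider the holomorphic frame $u_\nu=e_{j_\nu}G_\nu^{-1}\zeta^\Lambda$, where $\arg\zeta\in J_\nu$. Then $u_m=u_0$, and $u_{\nu+1}=u_\nu\gamma_\nu$ with
\begin{equation}\label{eq:gamma}
\gamma_\nu=\zeta^{-\Lambda}G_\nu\,g_\nu(g_\nu^0)^{-1}\,G_\nu^{-1}\zeta^\Lambda=\zeta^{-\Lambda}\big(1+O(|\zeta|)\big)\zeta^\Lambda=1+O(|\zeta|^\varepsilon).
\end{equation}

\medskip\noindent
\emph{Step 2: a holomorphic frame on $P\times\Delta_\rho^*$.}
Let $\{\chi_\nu(\arg\zeta)\}_{\nu\in\ZZ/m}$ be a smooth partition of unity on the circle, subordinate to the arcs $J_\nu$. Put $u=\sum_\nu\chi_\nu u_\nu$. On $P\times\Sigma_\nu$ we have $u=u_\nu a_\nu$, where
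\[a_\nu=1+\chi_{\nu+1}(\gamma_\nu-1)+\chi_{\nu-1}(\gamma_{\nu-1}^{-1}-1).\]
Reduce the radius $\rho$ of the $\zeta$-disc so that all $\gamma_\nu^{\pm1}$ are within $1/2$ of the identity. By \eqref{eq:gamma} and $\dbar\chi_\nu=O(|\zeta|^{-1})$, we get $a_\nu^{\pm1}=O(1)$ and
\[A:=a_\nu^{-1}\dbar a_\nu=O(|\zeta|^{\varepsilon-1}).\]
Since $a_\nu=\gamma_\nu a_{\nu+1}$ with $\gamma_\nu$ holomorphic, $A$ does not depend on $\nu$. It is a smooth matrix function on $P\times\Delta_\rho^*$, holomorphic in $y$.

We now solve $\dbar w+Aw=0$. On the Banach space of bounded continuous matrix functions on $\Delta_\rho^*$, consider the Cauchy transform
\[(Q_yw)(\zeta)=\frac1\pi\int_{|\xi|<\rho}\frac{A(y,\xi)\,w(\xi)}{\zeta-\xi}\,d^2\xi,\]
where $d^2\xi$ is Lebesgue measure. It satisfies $\dbar Q_yw=Aw$ in the sense of distributions. We have
\[\int_{|\xi|<\rho}\frac{|\xi|^{\varepsilon-1}}{|\zeta-\xi|}\,d^2\xi\le\int_{|\xi|<\rho}\big(|\xi|^{\varepsilon-2}+|\zeta-\xi|^{\varepsilon-2}\big)\,d^2\xi\le\frac{4\pi\rho^\varepsilon}\varepsilon.\]
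Hence $Q_y$ is a bounded operator, holomorphic in $y\in P$, and $\|\partial_y^\alpha Q_y\|\le C'_\alpha\rho^\varepsilon$ with constants that remain valid when $\rho$ is reduced. Choose $\rho$ so that $\|Q_y\|\le1/3$ on $P$, and put
\[w=(1+Q_y)^{-1}1=\sum_{p\ge0}(-Q_y)^p\,1.\]
Then $\dbar w+Aw=0$, $|w-1|\le1/2$, and $w$ is holomorphic in $y$. Each $y$-derivative of $(1+Q_y)^{-1}$ is a finite sum of products of $(1+Q_y)^{-1}$ and derivatives of $Q_y$. Thus $w^{\pm1}=O(1)$.

The matrix $a_\nu w$ is continuous, holomorphic in $y$ and killed by $\dbar$, so it is holomorphic. Therefore
\[s_\theta:=uw=e_{j_\nu}G_\nu^{-1}\zeta^\Lambda a_\nu w\]
is a holomorphic frame of $E$ on $P\times\Delta_\rho^*$. By \eqref{eq:power} and $g_{jj_\nu}^{\pm1}=O(1)$, for every $j$ we have on $S_j\cap(P\times\Delta_\rho^*)$
\begin{equation}\label{eq:v}
s_\theta=e_jv_{j\theta},\qquad v_{j\theta}=O(|\zeta|^{c+\varepsilon}),\qquad v_{j\theta}^{-1}=O(|\zeta|^{-c-1}).
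\end{equation}

\medskip\noindent
\emph{Step 3: extension across $\zeta=0$.}
Write $P_\theta$ for the sector $P$ above. Choose finitely many $\theta$ such that the boxes of the $P_\theta$ cover $\TT^{k-1}$, and reduce all radii to a common value $\rho$. Write $s_\eta=s_\theta h_{\theta\eta}$ on $(P_\theta\cap P_\eta)\times\Delta_\rho^*$. By \eqref{eq:v},
\[h_{\theta\eta}=v_{j\theta}^{-1}v_{j\eta}=O(|\zeta|^{\varepsilon-1}).\]
As $\varepsilon>0$, the Laurent series of $h_{\theta\eta}$ in $\zeta$ has no polar part. So $h_{\theta\eta}$ extends holomorphically across $\zeta=0$, and so does its inverse $h_{\eta\theta}$. Each $\partial_y^\alpha h_{\theta\eta}$ is bounded on $|\zeta|=\rho/2$. By Cauchy's formula, all derivatives of $h_{\theta\eta}$ in $(y,\zeta)$ are bounded for $|\zeta|<\rho/3$.

The cocycle $(h_{\theta\eta})$ thus extends $E$ to $\Delta_{\rho/3}^n\setminus D_{k-1}$, and the frames $s_\theta$ form a bounded atlas of the extension. By induction, near the origin the extension has a frame $s=s_\theta v'_\theta$ with $(v'_\theta)^{\pm1}$ moderate. By \eqref{eq:v}, the matrices $v_j=v_{j\theta}v'_\theta$ and their inverses are moderate.
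\end{proof}

The next lemma supplies bounded atlases.

\begin{lemma}\label{lem:exp}
Let $\varphi$ be monomial, and suppose that $\Re\varphi$ is bounded above on a sector $S$. Then $e^\varphi\in\B(S')$ for any $S'\prec S$, once the radius of $S'$ is small enough.
\end{lemma}

\begin{proof}
This is clear if $\varphi$ is holomorphic. Let $\varphi=z^{-m}h$ with $m\ne0$ and $h(0)\ne0$. Approaching the origin along rays shows that $\Re(h(0)e^{-\ii m\cdot\theta})\le0$ on the box of $S$. The box is open and $m\ne0$, so the inequality is strict. Hence, for small radius, $\Re\varphi\le-\delta|\varphi|$ on $S'$ for some $\delta>0$.

The function $1/\varphi=z^m/h$ is holomorphic near the origin and maps $S'$ into $\{\xi\ne0 : \Re\xi\le-\delta|\xi|\}$. On this set $|e^{1/\xi}|\le e^{-\delta/|\xi|}$, so all derivatives of $e^{1/\xi}$ are bounded there. The chain rule gives the result.
\end{proof}

\subsection{Gluing and Descent}

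Let $Y\subset X$ be a hypersurface, possibly empty. The three normal forms of \cite{Ito20} have two conditions in common, to which we give a name.

\begin{definition}
An object $K\in\BEC(\I\CC_X)$ is of \emph{connection type} along $Y$ if $K_{X\setminus Y}\simto K$ and if, locally on $X\setminus Y$, $K$ is a finite direct sum of copies of $\CC_X^{\rmE}$.
\end{definition}

By Theorem \ref{thm:DK} (3) and (4), the enhanced solution complex of a meromorphic connection is of connection type.

\begin{lemma}\label{lem:descent}
Let $K$ be of connection type along $Y$.
\begin{itemize}
\item[\rm(1)] If $K\simeq\SolE_X(\M)$ with $\M\in\BDChol(\D_X)$, then $\M$ is a meromorphic connection along $Y$, placed in degree zero.
\item[\rm(2)] If $K\in\ZEC(\I\CC_X)$ is locally realizable, then it is realizable.
\item[\rm(3)] Let $g : X'\to X$ be a proper map of complex manifolds which is a finite unramified surjective covering over $X\setminus Y$. If $\bfE g^{-1}K$ lies in the heart, so does $K$. If $\bfE g^{-1}K$ is realizable, so is $K$.
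\end{itemize}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm:DK}, we have $\M\simeq\M(*Y)$, and $\M$ is locally a finite sum of copies of $\SO_X$ on $X\setminus Y$. For $i\ne0$ the module $\SH^i\M$ is then supported in $Y$. Hence $\SH^i\M\simeq(\SH^i\M)(*Y)=0$.

(2) Choose an open covering $\{U_i\}$ and isomorphisms $\psi_i : \SolE_{U_i}(\M_i)\simto K|_{U_i}$. By (1), the $\M_i$ are modules. By full faithfulness, the isomorphisms $\psi_j^{-1}\psi_i$ come from unique isomorphisms between the $\M_i$ on the overlaps, and these satisfy the cocycle condition. So the $\M_i$ glue to a holonomic module $\M$. The object $\SolE_X(\M)$ lies in the heart because it does so locally. By (E3), the $\psi_i$ and their inverses glue to give $\SolE_X(\M)\simeq K$.

(3) Put $\F=(\bfR g_!\CC_{X'})_{X\setminus Y}$. This is the extension by zero of a local system of finite rank, and the trace map makes $\CC_{X\setminus Y}$ a direct summand of it. By (E2),
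\[K':=\bfE g_{!!}\bfE g^{-1}K\simeq\pi^{-1}\F\otimes K.\]
So $K'$ is of connection type and has $K$ as a direct summand. In the same way $\SH^iK$ is a direct summand of $\bfE g_{!!}\bfE g^{-1}\SH^iK$. Together with (E1), this proves the first claim.

Suppose that $\bfE g^{-1}K$ is realizable. By Theorem \ref{thm:DK} (2) and part (1), $K'\simeq\SolE_X(\N)$ for a holonomic module $\N$. The projector onto $K$ comes from an idempotent endomorphism $q$ of $\N$. Hence $K\simeq\SolE_X(\operatorname{Im}q)$.
\end{proof}

\subsection{Normal Form}

Let $D\subset X$ be a normal crossing divisor.

\begin{definition}[\cite{Ito20}]\label{def:normal}
An $\RR$-constructible object $K\in\ZEC(\I\CC_X)$ of connection type along $D$ has a \emph{normal form} along $D$ if for each $x\in D$ there are a coordinate neighbourhood $U$, a good family $(\varphi_a)$ at $x$ and a sectorial covering $\{S_j\}$ of $U\setminus D$ such that
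\[(K|_U)_{S_j}\simeq\bigoplus_a\EE^{\Re\varphi_a}_{S_j|U}\qquad\text{for all }j.\]
\end{definition}

\begin{proposition}\label{prop:normal}
\begin{itemize}
\item[\rm(1)] If a meromorphic connection $\M$ has a normal form along $D$, so does $\SolE_X(\M)$.
\item[\rm(2)] Every enhanced ind-sheaf $K$ with a normal form along $D$ is realizable.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The object $K=\SolE_X(\M)$ is $\RR$-constructible and of connection type. For $x\in D$, Lemma \ref{lem:sector} and the compactness of $\varpi^{-1}(x)$ give the isomorphisms of Definition \ref{def:normal}. By (E1), they imply $(\SH^iK)_{S_j}=0$ near $x$ for $i\ne0$. By \eqref{eq:MV}, $\SH^iK$ then vanishes near $x$. It also vanishes on $X\setminus D$, so $K$ lies in the heart.

(2) By Lemma \ref{lem:descent} (2), it suffices to realize $K$ near a point $x\in D$. We may therefore take $X$ to be a polydisc centred at $x$, with $D=D_l$. Put $\N=\bigoplus_a\E^{\varphi_a}$ and $F=\SolE_X(\N)$. We are given isomorphisms
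\[\alpha_j : K_{S_j}\simto F_{S_j},\]
and we may assume that the $S_j$ are relatively compact in $X$.

\medskip\noindent
\emph{Step 1: a bounded atlas.}
By Lemma \ref{lem:descent} (1) and (2), applied on $X\setminus D$ with empty hypersurface, we can identify $K|_{X\setminus D}$ with $\SolE(E)$ for a flat holomorphic bundle $E$. By full faithfulness on $S_j$, we have $\alpha_j|_{S_j}=\SolE(e_j)$ for a flat isomorphism $e_j : \N|_{S_j}\simto E|_{S_j}$. Using the standard basis of $\N$, we regard $e_j$ as a holomorphic frame of $E$.

The transition matrix $g_{ij}=e_i^{-1}e_j$ is a flat automorphism of $\N|_{S_{ij}}$. Its component $\E^{\varphi_a}\to\E^{\varphi_b}$ is therefore $c\,e^{\varphi_a-\varphi_b}$ for a constant $c$. We have $\SolE(g_{ij})=(\alpha_j\alpha_i^{-1})|_{S_{ij}}$. So if $c\ne0$, the component
\[\EE^{\Re\varphi_b}_{S_{ij}|X}\longrightarrow\EE^{\Re\varphi_a}_{S_{ij}|X}\]
of $\alpha_j\alpha_i^{-1}$ is nonzero, and $\Re(\varphi_a-\varphi_b)$ is bounded above on $S_{ij}$ by Lemma \ref{lem:hom}. By Lemma \ref{lem:exp}, after shrinking the covering, $\{(S_j,e_j)\}$ is a bounded atlas.

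\medskip\noindent
\emph{Step 2: the meromorphic connection.}
Let $s=e_jv_j$ be the frame given by Theorem \ref{thm:frame}, and replace $X$ by the smaller polydisc on which that theorem holds. The connection matrix of $E$ in the frame $s$ is holomorphic on $X\setminus D$. On $S_j$ it is
\[\Omega=v_j^{-1}dv_j+v_j^{-1}\operatorname{diag}(d\varphi_a)\,v_j.\]
Shrink the covering. By Cauchy's inequalities, $dv_j$ is now moderate on $S_j$, and hence so is $\Omega$. By Riemann's extension theorem, $\Omega$ is meromorphic along $D$ near $x$. Reducing $X$ again, we obtain a meromorphic connection
\[\M=(\SO_X(*D)^r,\ d+\Omega),\qquad r=\operatorname{rank}E,\]
with $\M|_{X\setminus D}=E$. Since $v_j^{\pm1}$ is moderate, $e_j$ extends to a $\D^\A$-linear isomorphism $\N^\A|_{\tl S_j}\simto\M^\A|_{\tl S_j}$.

\medskip\noindent
\emph{Step 3: comparison with $K$.}
Put $L=\SolE_X(\M)$ and shrink the covering once more. Lemma \ref{lem:sector} gives isomorphisms $\beta_j : L_{S_j}\simto F_{S_j}$ with $\beta_j|_{S_j}=\SolE(e_j)$. The automorphisms $\alpha_j\alpha_i^{-1}$ and $\beta_j\beta_i^{-1}$ of $F_{S_{ij}}$ have the same restriction to $S_{ij}$. By Lemma \ref{lem:hom}, applied to each component of their difference, they are equal. Hence the isomorphisms
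\[\beta_j^{-1}\alpha_j : K_{S_j}\simto L_{S_j}\]
agree on the overlaps. Let $V=\bigcup_jS_j$. As in (1), $L_V$ lies in the heart. The presentations \eqref{eq:MV} of $K_V$ and $L_V$ now give $K_V\simeq L_V$. Near $x$ the set $V$ coincides with $X\setminus D$, so $K\simeq\SolE_X(\M)$ near $x$.
\end{proof}

\begin{remark}
The proof of (2) uses only that the differences $\varphi_a-\varphi_b$ are monomial. It uses neither the ordering of their exponents nor the $\RR$-constructibility of $K$.
\end{remark}

\subsection{Quasi-Normal and Modified Quasi-Normal Forms}

\begin{definition}[\cite{Ito20}]
Let $K\in\ZEC(\I\CC_X)$ be of connection type along a hypersurface $Y$.
\begin{itemize}
\item[(1)] Suppose that $Y$ has normal crossings. Then $K$ has a \emph{quasi-normal form} along $Y$ if each point of $Y$ has a neighbourhood $U$ with a ramification $p$ such that $\bfE p^{-1}(K|_U)$ has a normal form along $p^{-1}(Y)$.
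\item[(2)] $K$ has a \emph{modified quasi-normal form} along $Y$ if each point of $Y$ has a neighbourhood $U$ with a modification $f$ such that $\bfE f^{-1}(K|_U)$ has a quasi-normal form along $f^{-1}(Y)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:mero}
An object $K\in\BEC(\I\CC_X)$ has a modified quasi-normal form along $Y$ if and only if $K\simeq\SolE_X(\M)$ for a meromorphic connection $\M$ along $Y$. In particular, $\SolE_X(\M)$ lies in the heart for such $\M$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:descent} (3) applies both to ramifications and to modifications.

Objects with a normal form are realizable by Proposition \ref{prop:normal} (2). By Lemma \ref{lem:descent} (3) and (2), so are objects with a quasi-normal form. By the same two statements, so are objects with a modified quasi-normal form. The realizing complex is a meromorphic connection by Lemma \ref{lem:descent} (1).

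Conversely, let $K=\SolE_X(\M)$, and take $f$ and $p$ as in Theorem \ref{thm:KM}. By Theorem \ref{thm:DK} (1) and Proposition \ref{prop:normal} (1), $\bfE p^{-1}\bfE f^{-1}K$ has a normal form. The objects $\bfE f^{-1}K$ and $K$ are of connection type. They lie in the heart by two applications of Lemma \ref{lem:descent} (3), since this property is local. Thus $K$ has a modified quasi-normal form.
\end{proof}

\subsection{$\CC$-Constructible Enhanced Ind-Sheaves}

A \emph{complex stratification} of $X$ is a locally finite partition into locally closed complex submanifolds $X_\alpha$ such that $\overline{X_\alpha}$ and $\overline{X_\alpha}\setminus X_\alpha$ are analytic sets and are unions of strata. A \emph{blow-up} of the stratum $X_\alpha$ is a projective map $f_\alpha : Z_\alpha\to X$ from a complex manifold onto $\overline{X_\alpha}$ such that $D_\alpha=f_\alpha^{-1}(\overline{X_\alpha}\setminus X_\alpha)$ is a normal crossing divisor and $Z_\alpha\setminus D_\alpha\simto X_\alpha$. Such maps are provided by resolution of singularities.

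\begin{definition}[\cite{Ito20}]\label{def:Cc}
An object $K\in\ZEC(\I\CC_X)$ is \emph{$\CC$-constructible} if there are a complex stratification $\{X_\alpha\}$ and blow-ups $f_\alpha$ of its strata such that each $(\bfE f_\alpha^{-1}K)_{Z_\alpha\setminus D_\alpha}$ has a modified quasi-normal form along $D_\alpha$. The full subcategory $\BEC_{\CC-c}(\I\CC_X)\subset\BEC(\I\CC_X)$ consists of the objects whose cohomologies are all $\CC$-constructible.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\M\in\BDChol(\D_X)$ and $K=\SolE_X(\M)$. We construct closed analytic sets $X=Y_{d_X}\supset\dots\supset Y_{-1}=\emptyset$ with $\dim Y_k\le k$. Given $Y_k$, let $g : Z\to X$ be a resolution of the union of its $k$-dimensional components which is an isomorphism over the smooth locus. The holonomic complex $\bfD g^*\M$ has $\SO$-coherent cohomology outside a nowhere dense closed analytic set $B\subset Z$. Let $Y_{k-1}$ be the union of $g(B)$, the singular locus of $Y_k$, and the components of $Y_k$ of dimension less than $k$.

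The cohomologies of the inverse image of $\M$ on the manifold $Y_k\setminus Y_{k-1}$ are then flat bundles. Choose a complex stratification $\{X_\alpha\}$ in which every $Y_k$ is a union of strata. The same property holds on each $X_\alpha$. Hence, for any blow-up $f_\alpha$, the cohomologies of
\[\N_\alpha=(\bfD f_\alpha^*\M)(*D_\alpha)\]
are meromorphic connections along $D_\alpha$. Their enhanced solution complexes lie in the heart by Proposition \ref{prop:mero}. Using (E1), Theorem \ref{thm:DK} and the truncation triangles of $\N_\alpha$, we get
\[(\bfE f_\alpha^{-1}\SH^iK)_{Z_\alpha\setminus D_\alpha}\simeq\SH^i\SolE_{Z_\alpha}(\N_\alpha)\simeq\SolE_{Z_\alpha}(\SH^{-i}\N_\alpha).\]
The last object has a modified quasi-normal form by Proposition \ref{prop:mero}. Thus $K\in\BEC_{\CC-c}(\I\CC_X)$.

For the converse, recall that realizable objects are closed under shifts and extensions. It therefore suffices to realize a $\CC$-constructible $K\in\ZEC(\I\CC_X)$. Take $\{X_\alpha\}$ and $f_\alpha$ as in Definition \ref{def:Cc}, and let $X^k$ be the union of the strata of dimension $k$. The sets $X^0\cup\dots\cup X^k$ are closed, so $K$ is a successive extension of the finitely many objects $K_{X^k}$.

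Fix $k$. Let $(Z,D)$ be the disjoint union of the pairs $(Z_\alpha,D_\alpha)$ of dimension $k$, and let $f : Z\to X$ be the induced map. It is proper because the stratification is locally finite, and it maps $Z\setminus D$ isomorphically onto $X^k$. By (E2),
\[K_{X^k}\simeq\bfE f_{!!}\big((\bfE f^{-1}K)_{Z\setminus D}\big).\]
The object $(\bfE f^{-1}K)_{Z\setminus D}$ is realizable by Proposition \ref{prop:mero}. Hence $K_{X^k}$ is realizable by Theorem \ref{thm:DK} (2), and so is $K$. Since $\SolE_X$ is fully faithful, it is an equivalence onto $\BEC_{\CC-c}(\I\CC_X)$.
\end{proof}

\begin{remark}
It follows that $\BEC_{\CC-c}(\I\CC_X)$ is a triangulated subcategory of $\BEC_{\RR-c}(\I\CC_X)$. By the reconstruction theorem \cite[Theorem 9.6.1]{DK16}, a quasi-inverse of $\SolE_X$ is $\rhom^{\rmE}(\,\cdot\,,\SO_X^{\rmE})$. The first half of the proof works for all blow-ups of the strata, and the second half needs only one for each stratum. So Definition \ref{def:Cc} is unchanged if its condition is required for all blow-ups.
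\end{remark}

\section{Enhanced Perverse Ind-Sheaves}

For completeness we recall how the second theorem of \cite{Ito20} follows from the first. The deduction is Ito's. Let $\mathrm{sh}$ be the sheafification functor and $\mathrm D_X^{\rmE}$ the enhanced duality functor. For $K\in\BEC_{\CC-c}(\I\CC_X)$, write $K\in{}^p\bfE^{\le0}$ if $\mathrm{sh}(K)\in{}^p\bfD^{\le0}_{\CC-c}(\CC_X)$, and write $K\in{}^p\bfE^{\ge0}$ if $\mathrm D_X^{\rmE}K\in{}^p\bfE^{\le0}$.

\begin{corollary}[{\cite[Theorem 1.2]{Ito20}}]
These subcategories form a t-structure on $\BEC_{\CC-c}(\I\CC_X)$. The contravariant functor $\SolE_X(\cdot)[d_X]$ identifies the category of holonomic $\D_X$-modules with its heart.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, any object is of the form $K=\SolE_X(\M)[d_X]$. By \cite[\S\S 9.4, 9.5]{DK16}, we have $\mathrm{sh}(K)\simeq\Sol_X(\M)[d_X]$ and $\mathrm D_X^{\rmE}K\simeq\SolE_X(\mathbb D_X\M)[d_X]$. The classical solution complex $\Sol_X(\M)[d_X]$ lies in ${}^p\bfD^{\le0}_{\CC-c}(\CC_X)$ exactly when $\M$ lies in degrees $\ge0$ \cite{Kas75, Bjo93}. Also, the duality $\mathbb D_X$ is exact on holonomic modules. So $K\in{}^p\bfE^{\le0}$ exactly when $\M$ lies in degrees $\ge0$, and $K\in{}^p\bfE^{\ge0}$ exactly when $\M$ lies in degrees $\le0$. The pair is therefore the image of the standard t-structure.
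\end{proof}

\end{document}
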